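\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Id}{\textup{Id}}
\newcommand{\one}{\mathbf{1}}

\title{On elliptic vertex models based on Lie super algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We quantise, in closed form, every elliptic classical $r$-matrix of a finite
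dimensional contragredient Lie super algebra with nonzero odd part. Such
$r$-matrices exist for exactly five algebras: $\gl(1|1)$, $\sll(2|1)$,
$\gl(2|2)$, $\osp(4|2)$ and $\osp(6|2)$. The quantisations are elliptic
solutions of the quantum Yang-Baxter equation without dynamical parameters,
acting on the vector representation. For $\osp(4|2)$ and $\osp(6|2)$ we obtain
new elliptic vertex models, with six and eight states per edge, whose classical
limits are not of type $A$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Elliptic $R$-matrices}
An integrable vertex model with state space $V$ is defined by an $R$-matrix,
that is, by a meromorphic solution $R(z)\in\End(V\otimes V)$ of the quantum
Yang-Baxter equation
\begin{equation}\label{YBE}
R_{12}(x)R_{13}(x+y)R_{23}(y)=R_{23}(y)R_{13}(x+y)R_{12}(x).
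\end{equation}
Every simple Lie algebra gives rise to rational and trigonometric solutions.
Elliptic solutions are much scarcer. Baxter's eight-vertex $R$-matrix \cite{Ba}
and its generalisation by Belavin \cite{Be} belong to $\sll_n$, and Belavin and
Drinfeld \cite{BD} proved that no other simple Lie algebra has a nondegenerate
elliptic solution of the classical Yang-Baxter equation. For the other classical
types one has elliptic face models \cite{JMO}. These solve Felder's dynamical
equation \cite{F} instead of \eqref{YBE}.

\subsection{Relation to Lie super algebras}
Elliptic face models for $\sll(m|n)$ were found by Okado \cite{O}. Galleas and
Stokman \cite{GS} derived an elliptic dynamical $R$-matrix for $\gl(2|1)$ from
the quantum Knizhnik-Zamolodchikov equations of the Perk-Schultz model, and
asked whether a face-vertex transformation converts it into a solution of
\eqref{YBE}. Behind their question lies a more basic one. Which Lie super
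algebras have an elliptic vertex model at all, and what are these models?

At the classical level Leites and Serganova \cite{LS} carried the analysis of
\cite{BD} over to simple Lie super algebras, and obtained elliptic solutions
for $\mathfrak{psl}(n|n)$. At the quantum level there is the free-fermion
eight-vertex model \cite{Fe,BS}, which belongs to $\gl(1|1)$. Very recently
Motegi \cite{M} constructed an elliptic $R$-matrix for $\gl(2|2)$. All these
examples are of type $A$.

\subsection{The goals of the paper}
We answer the basic question for the finite dimensional contragredient Lie super
algebras with indecomposable Cartan matrix and nonzero odd part \cite{K},
\begin{equation}\label{list}
\sll(m|n)\ (m>n),\quad \gl(n|n),\quad \osp(m|2n),\quad
D(2,1;\alpha),\quad F(4),\quad G(3),
\end{equation}
where $m,n\geq 1$. Elliptic classical $r$-matrices are understood in the form of
Belavin and Drinfeld, see Definition \ref{defr}.

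\begin{thm}\label{intro}
Let $\g$ be one of the Lie super algebras \eqref{list}.
\begin{enumerate}
\item[{\bf (a)}] $\g$ has an elliptic classical $r$-matrix if and only if it is
isomorphic to one of
\[
\gl(1|1),\qquad \sll(2|1)\simeq\osp(2|2),\qquad \gl(2|2),\qquad
\osp(4|2),\qquad \osp(6|2).
\]
\item[{\bf (b)}] In the vector representation, each elliptic classical
$r$-matrix of each of these algebras is the classical limit of an explicit
elliptic solution of the graded quantum Yang-Baxter equation. The solution has
no dynamical parameters, and it is unitary and crossing symmetric.
\end{enumerate}
\end{thm}

The main result is part {\bf (b)}, and above all the cases $\osp(4|2)$ and
$\osp(6|2)$. It shows that in the super setting elliptic vertex models are not
confined to type $A$. The reason for their existence is simple. A pair of
anticommuting operators has exactly four self-dual irreducible representations.
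All four are two-dimensional, three are orthogonal and one is symplectic.
Declaring the symplectic one to be odd, their sum is the vector representation
of $\osp(6|2)$.

All our $R$-matrices are given by one formula, \eqref{R} below. We show that for
matrices of this shape unitarity implies \eqref{YBE}. Unitarity is then checked
with the help of an explicit matrix of size at most four.

\subsection{Relation to earlier work}
Part {\bf (a)} is an application of the method of \cite{BD,LS}. For simple $\g$
it falls within the scope of \cite{LS} and we claim no priority for it. We
include a proof because {\bf (b)} requires normal forms. Anticommuting pairs in
orthogonal groups are familiar from the study of flat bundles without vector
structure \cite{W}.

Formula \eqref{R} is modelled on the rational orthogonal and orthosymplectic
$R$-matrices \cite{ZZ,AACFR}. Proving elliptic Yang-Baxter equations by
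computing residues is a classical technique, see for instance \cite{C,JMO}. The
closest work is \cite{M}. There a constant diagonal term is added to the
classical $r$-matrix and fixed by unitarity, after which \eqref{YBE} is proved
by an analysis of poles. We follow this plan, but in general the poles of the
classical $r$-matrix have to split or move with the quantum parameter.

For $\gl(1|1)$ our formula gives a free-fermion eight-vertex matrix, and for
$\gl(2|2)$ it gives the matrix of \cite{M} in another parametrisation. We
expect, but have not checked, that the matrices for $\sll(2|1)$ and $\osp(2|2)$
are equivalent to those of \cite{Fa} and \cite{Q} with a shifted quantum
parameter. We have not found the matrices for $\osp(4|2)$ and $\osp(6|2)$ in
the literature.

\subsection{Future directions}
Our $\sll(2|1)$ matrix acts on the same space as the dynamical $R$-matrix of
\cite{GS}, and it degenerates to the rational $R$-matrix of the supersymmetric
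\textsc{t-j} model. We do not claim that it arises from the matrix of \cite{GS}
by a face-vertex transformation. We also do not address the uniqueness of the
quantisations, nor the algebras $\mathfrak{psl}(n|n)$, which are not
contragredient. For the two new models the natural next problems are the Bethe
ansatz and the construction of the analogues of the Sklyanin algebra.

\vspace{1em}
\paragraph{{\bf Outline.}} Section \ref{Sec2} contains the formulas and the
precise statements. In Section \ref{Sec3} we reduce the Yang-Baxter equation to
unitarity, which is proved in Section \ref{Sec4}. The classical limits are
computed in Section \ref{Sec5}. The appendix shows that there are no other
elliptic classical $r$-matrices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The elliptic solutions of the quantum Yang-Baxter equation}\label{Sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Elliptic functions}
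Fix $\tau$ with $\Im\tau>0$ and put $\Lambda=\Z+\Z\tau$. We label the elements
of $A=\Lambda/2\Lambda$ by $0,1,2,3$, with representatives $\lambda_0=0$,
$\lambda_1=1$, $\lambda_2=\tau$, $\lambda_3=1+\tau$, and write $\oplus$ for the
addition in $A$. Put $\langle a,b\rangle=-1$ if $a,b\in A$ are distinct and
nonzero, and $\langle a,b\rangle=1$ otherwise. We view $\langle a,\cdot\rangle$
as a character of $\Lambda$. Let $\wp$ and $\zeta$ be the Weierstrass functions
of $\Lambda$. Write $\omega_a=\lambda_a/2$, and $e_a=\wp(\omega_a)$ for
$a\neq0$, so that $e_1+e_2+e_3=0$.

Let $\chi$ be a nontrivial character of $\Lambda$ of finite order, say
$\chi(1)=e^{2\pi is}$ and $\chi(\tau)=e^{2\pi is'}$. Put $q_\chi=s\tau-s'$ and
\[
\Phi_\chi(z):=e^{2\pi isz}\,
\frac{\vartheta_1'(0)\,\vartheta_1(z+q_\chi)}{\vartheta_1(z)\,\vartheta_1(q_\chi)},
\]
with $\vartheta_1$ the odd Jacobi theta function with zero set $\Lambda$. This
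is the unique meromorphic function whose poles are simple and lie in $\Lambda$,
with residue $1$ at $0$ and with
$\Phi_\chi(z+\lambda)=\chi(\lambda)\Phi_\chi(z)$. For the trivial character we
set $\Phi_\one:=\zeta$. We abbreviate $\varphi_a:=\Phi_{\langle a,\cdot\rangle}$.
The $\varphi_a$ are odd, $\varphi_0=\zeta$, and
$q_{\langle a,\cdot\rangle}\equiv\omega_a$ modulo $\Lambda$. Comparing poles and
zeros gives, for $\chi\neq\one$ and $a\neq 0$,
\begin{equation}\label{basic}
\Phi_\chi(-z)=-\Phi_{\chi^{-1}}(z),\qquad
\Phi_\chi(z)\Phi_\chi(-z)=\wp(q_\chi)-\wp(z),\qquad
\varphi_a^2=\wp-e_a.
\end{equation}
If $a\in A$ and $\mu$ is a character with $\mu^2=\langle a,\cdot\rangle$, then
\begin{equation}\label{average}
\sum_{k\in A}\Phi_{\mu\langle k,\cdot\rangle}(z)=2\varphi_a(z/2).
\end{equation}
Indeed, the two sides have the same poles and residues and transform in the same
way under $2\Lambda$, so their difference is constant. The constant transforms
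by a nontrivial character if $a\neq0$, and it is odd if $a=0$. Hence it is zero.
Finally put
\[
\xi_a(z):=\frac12\Bigl(\zeta(z)-\sum_{k=1}^3\langle a,k\rangle\varphi_k(z)\Bigr),
\qquad a\in A.
\]
By \eqref{average} we have $\xi_0(z)=\zeta(z)-\zeta(z/2)$.

\subsection{The vector representations}
For $d\in\{1,2\}$ and a nonempty subset $S\subseteq A$ let
\[
V=\bigoplus_{a\in S}V_a,\qquad V_a=\C^d.
\]
Write $E_{ab}$ for the identity map $V_b\to V_a$, extended by zero, and
$\pi_a=E_{aa}$. A $d\times d$ matrix acts on $V$ by acting on each summand. We
equip $V$ with a parity, with a bilinear form $B=\bigoplus_aB_a$ and with
operators $g_\lambda$ ($\lambda\in\Lambda$) as follows.
\begin{enumerate}
\item[{\bf 1.}] If $d=1$ then $V_1,V_2$ are even and $V_0,V_3$ are odd. We put
$B_a(x,y)=xy$ and $g_\lambda|_{V_a}=\langle a,\lambda\rangle$.
\item[{\bf 2.}] If $d=2$ then $V_1,V_2,V_3$ are even and $V_0$ is odd. Let
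$\sigma_0=1$ and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, so that
$\sigma_a\sigma_b=\langle a,b\rangle\sigma_b\sigma_a$. Let
$\mu_0,\mu_1,\mu_2,\mu_3$ be the characters sending $\lambda=m+n\tau$ to
$1,i^n,i^m,i^{m+n}$ respectively, so that $\mu_a^2=\langle a,\cdot\rangle$. We put
\[
B_a(x,y)=\det(x,\sigma_ay),\qquad
g_\lambda|_{V_a}=\mu_a(\lambda)(i\sigma_1)^m(i\sigma_2)^n.
\]
Here $B_0$ is skew-symmetric and $B_1,B_2,B_3$ are symmetric.
\end{enumerate}
In both cases the $g_\lambda$ are even isometries of $B$, and
$g_\lambda g_{\lambda'}=\pm g_{\lambda+\lambda'}$. Write $p(a)$ for the parity
of $V_a$ and $\varepsilon_a=(-1)^{p(a)}$. For $d=1$ we have
$\varepsilon_a=-\langle a,3\rangle$.

Define the anti-automorphism $t$ of $\End(V)$ by $B(Xx,y)=B(x,X^ty)$, and write
$t_j$ for its action on the $j$th tensor leg. Tensor products of operators are
ungraded, except in Subsection \ref{classicalsub}, Section \ref{Sec5} and the
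appendix, where elements of $\g\otimes\g$ act with the usual sign rule. We write
$P$ for the ungraded permutation operator on $V\otimes V$.

\subsection{The $R$-matrices}
Put $\chi_{abk}:=\mu_a\mu_b^{-1}\langle k,\cdot\rangle$ and
\[
\rho(z):=
\begin{cases}
\displaystyle\sum_{a,b\in S}\varphi_{a\oplus b}(z)\,E_{ab}\otimes E_{ba}
&\hbox{ if } d=1,\\[3ex]
\displaystyle\frac12\sum_{a,b\in S}\sum_{k\in A}\Phi_{\chi_{abk}}(z)\,
E_{ab}\sigma_k\otimes E_{ba}\sigma_k &\hbox{ if } d=2.
\end{cases}
\]

\begin{defi}\label{defR}
For $\hbar\in\C\setminus\Lambda$ let
\begin{equation}\label{R}
R(z):=\rho(z)-\rho(z-\kappa)^{t_2}+\sum_{a,b\in S}c_{ab}\,\pi_a\otimes\pi_b,
\end{equation}
where $c_{ab}=(-1)^{p(a)p(b)}\varphi_{a\oplus b}(\hbar)$ for $a\neq b$, and where
$d$, $S$, $\kappa$ and $c_{aa}$ are given by one of the rows of the table
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|l}
\g & d & S & \kappa & c_{aa}\\ \hline
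\gl(1|1) & 1 & \{1,3\} & \omega_3 & \varepsilon_a\varphi_1(\hbar)-\zeta(\kappa)\\
\sll(2|1) & 1 & \{1,2,3\} & \omega_3-\hbar/2 & \varepsilon_a\varphi_a(\hbar)-\zeta(\kappa)\\
\gl(2|2) & 1 & \{0,1,2,3\} & \omega_3 & \varepsilon_a\varphi_3(\hbar)-\zeta(\kappa)\\
\osp(2|2) & 2 & \{0,1\} & \hbar & \xi_a(\hbar)+\varphi_1(\hbar)-\zeta(\hbar)\\
\osp(4|2) & 2 & \{0,1,2\} & 0 & \varepsilon_a\varphi_3(\hbar)\\
\osp(6|2) & 2 & \{0,1,2,3\} & -\hbar & \xi_a(\hbar)
\end{array}
\]
\end{defi}

In each row $V$ is the vector representation of $\g$.

\begin{thm}\label{main}
For each row of the table, $R(z)$ is an elliptic solution of the quantum
Yang-Baxter equation \eqref{YBE}. It satisfies the unitarity and crossing
relations
\[
R_{21}(z)R_{12}(-z)=\bigl(\wp(\hbar)-\wp(z)\bigr)\Id,\qquad
R_{12}(z)^{t_1}=R_{21}(\kappa-z).
\]
\end{thm}

\begin{rema}
Written out, the $64\times64$ matrix for $\osp(6|2)$ is
\begin{equation*}
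\begin{split}
R(z)={}&\frac12\sum_{a,b,k\in A}E_{ab}\sigma_k\otimes
\Bigl(\Phi_{\chi_{abk}}(z)E_{ba}\sigma_k
-\det(\sigma_k)\Phi_{\chi_{abk}}(z+\hbar)E_{ab}\sigma_a\sigma_k\sigma_b\Bigr)\\
&+\sum_{a\in A}\xi_a(\hbar)\,\pi_a\otimes\pi_a
+\sum_{a\neq b}\varphi_{a\oplus b}(\hbar)\,\pi_a\otimes\pi_b.
\end{split}
\end{equation*}
Its residue at $z=0$ is $P$. Its commuting transfer matrices therefore produce
an integrable nearest neighbour chain with eight states per site.
\end{rema}

\subsection{The classical $r$-matrices}\label{classicalsub}
Let $\g$ be one of the algebras \eqref{list}, with a nondegenerate even
invariant supersymmetric form and Casimir tensor $\Omega$. We take the form
$\str(XY)$ in type $A$ and $\frac12\str(XY)$ for $\osp(m|2n)$. An
\emph{isometric automorphism} is an even automorphism of $\g$ preserving the form.

\begin{defi}\label{defr}
A meromorphic solution $r(z)\in(\g\otimes\g)_{\overline 0}$ of the graded
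classical Yang-Baxter equation
\[
[r_{12}(x),r_{13}(x+y)]+[r_{12}(x),r_{23}(y)]+[r_{13}(x+y),r_{23}(y)]=0
\]
is an elliptic classical $r$-matrix if there are a lattice $\Gamma\subset\C$ and
a homomorphism $\theta$ from $\Gamma$ to the group of isometric automorphisms
such that
\begin{enumerate}
\item[{\bf (i)}] the poles of $r$ are simple and lie in $\Gamma$, and the residue
at $0$ is $\Omega$;
\item[{\bf (ii)}] $r(z+\gamma)=(\theta_\gamma\otimes\Id)r(z)$ for all
$\gamma\in\Gamma$.
\end{enumerate}
We call $r(z)$ equivalent to $s(\psi\otimes\psi)r(sz)$ for $s\in\C^\times$ and
$\psi$ an isometric automorphism.
\end{defi}

Put $\Sigma:=\sum_{a,b}(-1)^{p(a)p(b)}\pi_a\otimes\pi_b$, so that
$P_g:=\Sigma P$ is the graded permutation operator. The even operator
$\mathcal{R}(z):=\hbar\,\Sigma R(z)$ satisfies $P_g\mathcal{R}(z)=\hbar PR(z)$.
Hence the graded Yang-Baxter equation for $\mathcal R$ and equation \eqref{YBE}
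for $R$ are equivalent, both being the braid-like equation for $PR(z)$.

\begin{thm}\label{classical}
For each row of the table,
\[
\mathcal{R}(z)=\Id+\hbar\,r(z)+O(\hbar^2)\qquad(\hbar\to0),
\]
where $r(z)$ is the action on $V\otimes V$ of an elliptic classical $r$-matrix
of $\g$. For $\sll(2|1)$ this holds after multiplying $\mathcal R$ by a scalar
function. Conversely, every elliptic classical $r$-matrix of an algebra
\eqref{list} is equivalent to one of these, for some value of $\tau$.
\end{thm}

Theorems \ref{main} and \ref{classical} together give Theorem \ref{intro}. The
equivalences lift to the quantum level, by rescaling $z$ and $\hbar$ and
composing the vector representation with $\psi$.

\begin{rema}
Replace $(z,\hbar)$ by $(\epsilon z,\epsilon\hbar)$ and let $\epsilon\to0$. For
$d=1$ the matrix $\mathcal R(z)$ tends to $\Id+\hbar P_g/z$. For $d=2$ it tends
to $\Id+\hbar P_g/z-\hbar\Sigma P^{t_2}/(z-\kappa)$, which is the rational
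orthosymplectic $R$-matrix.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From unitarity to the Yang-Baxter equation}\label{Sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $R(z)$ is given by \eqref{R} with arbitrary $d$ and $S$,
arbitrary constants $c_{ab}=c_{ba}$, and with $\kappa=0$ or
$\kappa\notin\Lambda$.

\subsection{Symmetries}
Conjugation by the $g_\lambda$ is an action of $\Lambda$ on $\End(V)$ which is
trivial on $4\Lambda$. Write $\End(V)_\chi$ for its eigenspaces. For $d=1$ the
element $E_{ab}$ has character $\langle a\oplus b,\cdot\rangle$. For $d=2$ the
element $E_{ab}\sigma_k$ has character $\chi_{abk}$, whose square is
$\langle a\oplus b,\cdot\rangle$. In both cases it follows that
\[
\End(V)_\one=\mathcal{C}:=\textup{span}\{\pi_a\}_{a\in S}.
\]
Write $P=\sum_\chi P_\chi$ with
$P_\chi\in\End(V)_\chi\otimes\End(V)_{\chi^{-1}}$. Then
\begin{equation}\label{rhochi}
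\rho(z)=\sum_\chi\Phi_\chi(z)P_\chi,\qquad
P_\one=\frac1d\sum_{a\in S}\pi_a\otimes\pi_a.
\end{equation}
Since $g_\lambda^t=g_\lambda^{-1}$, the map $t$ preserves each $\End(V)_\chi$.
It fixes $\mathcal C$ pointwise.

Let $\iota:V\otimes V\to\End(V)$ be the isomorphism
$\iota(x\otimes y)v=B(v,y)x$. It turns $X\otimes Y^t$ into the map
$T\mapsto XTY$. Hence it turns $K:=P^{t_2}$ into
$T\mapsto\operatorname{tr}(T)\Id$. With $w_a:=\iota^{-1}(\pi_a)$ and
$w:=\sum_aw_a$ we obtain $K(x\otimes y)=B(x,y)w$, and
\begin{equation}\label{slide}
(X\otimes1)K=(1\otimes X^t)K,\qquad K(X\otimes1)=K(1\otimes X^t).
\end{equation}
We write $\Ad_j$ for conjugation in the $j$th tensor leg.

\begin{lem}\label{sym}
\begin{enumerate}
\item[{\bf (a)}] The poles of $R(z)$ are simple and lie in
$\Lambda\cup(\kappa+\Lambda)$. The residues at $0$ and $\kappa$ are $P$ and
$-K$. If $\kappa=0$ they are to be added.
\item[{\bf (b)}] $R(z+\lambda)=\Ad_1(g_\lambda)R(z)=\Ad_2(g_\lambda^{-1})R(z)$
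for $\lambda\in\Lambda$. In particular $R$ is elliptic with periods $4\Lambda$.
\item[{\bf (c)}] $P$, $K$ and $R(z)$ are fixed by $t_1t_2$.
\item[{\bf (d)}] $\rho_{21}(-z)=-\rho(z)$ and $R(z)^{t_1}=R_{21}(\kappa-z)$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf (a)} is clear from \eqref{rhochi}. In {\bf (b)} the terms with
$\chi\neq\one$ transform as stated. Since $P_\one^{t_2}=P_\one$, the terms with
$\chi=\one$ add up to $(\zeta(z)-\zeta(z-\kappa))P_\one$, which is
$\Lambda$-periodic.

{\bf (c)} The tensor $P$ is dual to the trace form, which is preserved by $t$.
So $t_1t_2$ fixes $P$, and hence each $P_\chi$. It commutes with $t_2$, so it
fixes each $P_\chi^{t_2}$ as well.

{\bf (d)} The flip of $P_\chi$ is $P_{\chi^{-1}}$, so the first identity follows
from \eqref{basic} and the oddness of $\zeta$. Together with {\bf (c)} it shows
that both sides of the second identity are equal to
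$\rho(z)^{t_1}-\rho(z-\kappa)+\sum c_{ab}\pi_a\otimes\pi_b$.
\end{proof}

\subsection{The reduction}

\begin{prop}\label{reduction}
If $R_{21}(z)R_{12}(-z)=u(z)\Id$ with $u$ an even scalar function, then $R(z)$
satisfies \eqref{YBE}.
\end{prop}

\begin{proof}
The hypothesis gives $R_{ij}(z)R_{ji}(-z)=u(z)\Id$ for any two legs $i\neq j$.
By \eqref{slide} and Lemma \ref{sym}{\bf (d)},
\begin{equation}\label{three}
\begin{split}
R_{13}(y+\kappa)K_{12}&=R_{32}(-y)K_{12},\\
R_{12}(\kappa-y)K_{13}&=R_{23}(y)K_{13},\\
R_{13}(x+\kappa)K_{23}&=R_{21}(-x)K_{23},
\end{split}
\end{equation}
and the same three identities hold with the factor $K$ placed on the left.

Let $F(x,y)$ be the left hand side of \eqref{YBE} minus the right hand side. By
Lemma \ref{sym}{\bf (b)},
\begin{equation}\label{Fper}
F(x+\lambda,y)=\Ad_1(g_\lambda)F(x,y),\qquad
F(x,y+\lambda)=\Ad_3(g_\lambda^{-1})F(x,y).
\end{equation}
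So, up to translations, $F$ has at most simple poles along six lines, with the
following residues:
\begin{align*}
x&=0: & &P_{12}R_{13}(y)R_{23}(y)-R_{23}(y)R_{13}(y)P_{12},\\
y&=0: & &R_{12}(x)R_{13}(x)P_{23}-P_{23}R_{13}(x)R_{12}(x),\\
x+y&=0: & &R_{12}(-y)P_{13}R_{23}(y)-R_{23}(y)P_{13}R_{12}(-y),\\
x&=\kappa: & &R_{23}(y)R_{13}(y+\kappa)K_{12}-K_{12}R_{13}(y+\kappa)R_{23}(y),\\
y&=\kappa: & &K_{23}R_{13}(x+\kappa)R_{12}(x)-R_{12}(x)R_{13}(x+\kappa)K_{23},\\
x+y&=\kappa: & &R_{23}(y)K_{13}R_{12}(\kappa-y)-R_{12}(\kappa-y)K_{13}R_{23}(y).
\end{align*}
If $\kappa=0$ the lines coincide in pairs, the poles are still simple, and the
residues add. The first two residues vanish identically. In the third both terms
equal $u(y)P_{13}$. By \eqref{three}, both terms equal $u(y)K_{12}$ in the
fourth, $u(x)K_{23}$ in the fifth and $R_{23}(y)K_{13}R_{23}(y)$ in the sixth.

Thus $F$ is holomorphic on $\C^2$. It is $4\Lambda$-periodic in both variables,
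hence constant. By \eqref{Fper} it commutes with $g_\lambda$ in the first and in
the third leg. It also commutes with $g_\lambda^{\otimes3}$, by Lemma
\ref{sym}{\bf (b)}. Therefore $F\in\mathcal C^{\otimes3}$, and so
$F^{t_1t_2t_3}=F$. On the other hand $t_1t_2t_3$ is an anti-automorphism fixing
each $R_{ij}$, so it interchanges the two sides of \eqref{YBE}. Hence
$F^{t_1t_2t_3}=-F$, and $F=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unitarity}\label{Sec4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Now let $R(z)$ be one of the matrices of Definition \ref{defR}. By continuity in
$\hbar$ we may assume that $2\hbar\notin\Lambda$. Put
\[
U(z):=R_{21}(z)R_{12}(-z)=PR(z)\,PR(-z).
\]
By Lemma \ref{sym}{\bf (b)},
\begin{equation}\label{Uper}
U(z+\lambda)=\Ad_2(g_\lambda)U(z)=\Ad_1(g_\lambda^{-1})U(z).
\end{equation}

\subsection{The invariant block}
For $a\neq b$ the operator $\rho(z)^{t_2}$ vanishes on $V_a\otimes V_b$. Hence
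\begin{equation}\label{offdiag}
R(z)=\rho(z)+c_{ab}\quad\hbox{on}\quad
(V_a\otimes V_b)\oplus(V_b\otimes V_a),
\end{equation}
and this subspace is stable under $R(z)$ and $P$.

Let $W$ be the span of the $w_a$ ($a\in S$). We have $Pw_a=\nu_aw_a$, where
$\nu_a=1$ if $d=1$ and $\nu_a=\varepsilon_a$ if $d=2$. The operator $K$ has image
$\C w\subseteq W$. Its matrix on $W$ is $dJ$, where $J$ has all entries equal to
one. Put $f_a:=\zeta$ if $d=1$ and $f_a:=\xi_a$ if $d=2$.

\begin{lem}\label{block}
We have $R(z)w_b=\sum_{a\in S}L_{ab}(z)w_a$ with the symmetric matrix
\[
L_{ab}(z)=\delta_{ab}\bigl(f_a(z)+c_{aa}\bigr)
-\varphi_{a\oplus b}\Bigl(\frac{z-\kappa}{d}\Bigr).
\]
\end{lem}

\begin{proof}
For $d=1$ this is immediate. Let $d=2$. Transported by $\iota$, the operator
$\rho(z)^{t_2}$ maps $\pi_b$ to
\[
\frac12\sum_{a\in S}\sum_{k\in A}\Phi_{\chi_{abk}}(z)\pi_a
=\sum_{a\in S}\varphi_{a\oplus b}(z/2)\pi_a,
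\]
where we used \eqref{average}. Next,
$B_b(\sigma_kx,\sigma_ky)=\langle b,k\rangle\det(\sigma_k)B_b(x,y)$, so
$\sigma_k\otimes\sigma_k$ multiplies $w_b$ by the sign
$\langle b,k\rangle\det(\sigma_k)$. Since $\det\sigma_0=1$ and
$\det\sigma_k=-1$ otherwise, $\rho(z)w_b=\xi_b(z)w_b$.
\end{proof}

\subsection{Cancellation of poles}

\begin{lem}\label{entire}
The function $U(z)+\wp(z)\Id$ is entire.
\end{lem}

\begin{proof}
By \eqref{Uper} it suffices to consider $z=0$ and $z=\pm\kappa$. If
$\kappa\notin\Lambda$ then $PR(z)=z^{-1}\Id+O(1)$. The terms of order $z^{-1}$
in $U(z)$ then cancel, so $U(z)=-z^{-2}\Id+O(1)$. This settles $z=0$, except for
$\osp(4|2)$. We now distinguish three cases.

\smallskip
\noindent\emph{The cases $\sll(2|1)$, $\osp(2|2)$ and $\osp(6|2)$.} Here
$2\kappa\notin\Lambda$. The poles of $U$ at $-\kappa$ and $\kappa$ are at most
simple, with residues $PR(-\kappa)PK$ and $-PKPR(-\kappa)$. By Lemma
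\ref{sym}{\bf (c)} we have $(R(-\kappa)PK)^{t_1t_2}=KPR(-\kappa)$. So both
residues vanish if $R(-\kappa)Pw=0$. By Lemma \ref{block} this means
\begin{equation}\label{linear}
c_{aa}=f_a(\kappa)-\nu_a\sum_{b\in S}\nu_b\,\varphi_{a\oplus b}(2\kappa/d),
\qquad a\in S.
\end{equation}
For $\osp(2|2)$ the right hand side is
$\xi_a(\hbar)-\zeta(\hbar)+\varphi_1(\hbar)$. For $\osp(6|2)$ we use that
$\nu_a\nu_{a\oplus k}=-\langle a,k\rangle$ for $k\neq0$. The right hand side
becomes $\xi_a(\kappa)-2\xi_a(\kappa)=\xi_a(\hbar)$. For $\sll(2|1)$ the index
$a\oplus b$ runs over $A\setminus\{a\}$. By \eqref{average} the right hand side
is then $\varphi_a(2\kappa)-\zeta(\kappa)$, and
$\varphi_a(2\kappa)=\varphi_a(\lambda_3-\hbar)=\varepsilon_a\varphi_a(\hbar)$.
So \eqref{linear} holds in all three cases.

\smallskip
\noindent\emph{The cases $\gl(1|1)$ and $\gl(2|2)$.} Here
$\kappa=\omega_3\equiv-\kappa$ modulo $\Lambda$. The space $V\otimes V$ is the
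sum of $W$ and the subspaces \eqref{offdiag}, and on the latter $U$ is regular
at $\kappa$. Put $\varepsilon=\diag(\varepsilon_a)$ and write
$L(z)=N(z)+s\varepsilon$, with $s=\varphi_1(\hbar)$ or $s=\varphi_3(\hbar)$ as in
the table. Then
\[
N_{aa}(z)=\zeta(z)-\zeta(z-\kappa)-\zeta(\kappa),\qquad
N_{ab}(z)=-\varphi_{a\oplus b}(z-\kappa)\quad(a\neq b).
\]
The diagonal entries are odd, and
$\varphi_{a\oplus b}(z+\lambda_3)=\varepsilon_a\varepsilon_b\varphi_{a\oplus b}(z)$.
Hence $N(-z)=-\varepsilon N(z)\varepsilon$, and on $W$ we get
\[
U(z)=L(z)L(-z)=s^2-(N(z)\varepsilon)^2.
\]
We have $N(\kappa+x)=-J/x+O(x)$, and
$J\varepsilon J=(\sum_a\varepsilon_a)J=0$. So $U$ is regular at $\kappa$.

\smallskip
\noindent\emph{The case $\osp(4|2)$.} Here $\kappa=0$ and
$R(z)=(P-K)/z+R_0+O(z)$ for some operator $R_0$. Consequently
\[
U(z)=-z^{-2}(1-PK)^2-z^{-1}[PK,PR_0]+O(1).
\]
The operator $PK$ has rank one and trace $2\sum_a\nu_a=2$, so $(1-PK)^2=1$. The
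matrix $L(z)-\diag(c_{aa})$ is odd in $z$. Hence $R_0$ acts on $W$ as
$\diag(c_{aa})$, which is $\varphi_3(\hbar)P$. This gives
$R_0PK=\varphi_3(\hbar)K$. Applying $t_1t_2$ gives $KPR_0=\varphi_3(\hbar)K$.
Therefore $[PK,PR_0]=0$.
\end{proof}

\subsection{The constant term}

\begin{prop}\label{unitarity}
$U(z)=(\wp(\hbar)-\wp(z))\Id$.
\end{prop}

\begin{proof}
By Lemma \ref{entire} and \eqref{Uper}, the function $U(z)+\wp(z)\Id$ is a
constant in $\mathcal C\otimes\mathcal C$. Write it as
$\sum_{a,b}u_{ab}\pi_a\otimes\pi_b$. We must show that $u_{ab}=\wp(\hbar)$.

Let $a\neq b$. By \eqref{offdiag} and Lemma \ref{sym}{\bf (d)} we have
$U(z)=c_{ab}^2+\rho_{21}(z)\rho(-z)$ on $V_a\otimes V_b$. So
$\rho_{21}(z)\rho(-z)$ is a scalar there. For $d=1$ the scalar is
$-\varphi_{a\oplus b}(z)^2=e_{a\oplus b}-\wp(z)$. For $d=2$ we compute it as one
quarter of the trace. By \eqref{basic} and
$\operatorname{tr}(\sigma_k\sigma_l)=2\delta_{kl}$ it equals
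\[
\frac14\sum_{k\in A}\Phi_{\chi_{bak}}(z)\Phi_{\chi_{bak}}(-z)
=\frac14\sum_{k\in A}\wp(q+\omega_k)-\wp(z)=\wp(2q)-\wp(z),
\]
where $q=q_{\mu_b/\mu_a}$. Since $2q\equiv\omega_{a\oplus b}$, the scalar is
again $e_{a\oplus b}-\wp(z)$. Hence
$u_{ab}=\varphi_{a\oplus b}(\hbar)^2+e_{a\oplus b}=\wp(\hbar)$.

It remains to find the $u_{aa}$. We know that $U$ is even, so
$U(z)PR(z)=PR(z)U(-z)=PR(z)U(z)$. All off-diagonal entries of $L(z)$ are nonzero,
hence $u_{aa}$ does not depend on $a$. Call it $u$. For any one $a\in S$, it is
the constant term at $z=0$ of
\[
u-\wp(z)=\sum_{b\in S}\nu_a\nu_bL_{ab}(z)L_{ab}(-z).
\]

Let $d=1$ and put $c=c_{aa}+\zeta(\kappa)$. Then
$L_{aa}(z)=z^{-1}+c+\wp(\kappa)z+O(z^2)$, so
\[
u=c^2-2\wp(\kappa)+\sum_{b\in S\setminus\{a\}}\bigl(\wp(\kappa)-e_{a\oplus b}\bigr).
\]
For $\gl(1|1)$ this is $\varphi_1(\hbar)^2-e_3-e_2$. For $\sll(2|1)$ it is
$\varphi_a(\hbar)^2+e_a$. For $\gl(2|2)$ it is $\varphi_3(\hbar)^2+e_3$. Each of
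these equals $\wp(\hbar)$.

Let $d=2$ and $\kappa\neq0$. Take $a=0$ and put $c=c_{00}+\zeta(\kappa/2)$. Then
$L_{00}(z)=-z^{-1}+c+\frac12\wp(\kappa/2)z+O(z^2)$, so
\[
u=c^2+\wp(\kappa/2)-\sum_{b\in S\setminus\{0\}}\bigl(\wp(\kappa/2)-e_b\bigr).
\]
For $\osp(2|2)$ we have $c=\varphi_1(\hbar)$ and $u=c^2+e_1=\wp(\hbar)$. For
$\osp(6|2)$ we have $c=\zeta(\hbar)-2\zeta(\hbar/2)$ and
$u=c^2-2\wp(\hbar/2)$. This is $\wp(\hbar)$ by the classical identity
$(\zeta(x+y)-\zeta(x)-\zeta(y))^2=\wp(x+y)+\wp(x)+\wp(y)$.

Finally, for $\osp(4|2)$ we have $L_{00}(z)=-3z^{-1}-\varphi_3(\hbar)+O(z^3)$ and
$L_{0b}(z)=-\varphi_b(z/2)$ for $b=1,2$. Hence
\[
u-\wp(z)=\varphi_3(\hbar)^2-9z^{-2}+2\wp(z/2)-e_1-e_2+O(z^2),
\]
and $u=\varphi_3(\hbar)^2+e_3=\wp(\hbar)$.
\end{proof}

Theorem \ref{main} follows from Lemma \ref{sym} and Propositions
\ref{reduction} and \ref{unitarity}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
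\section{The classical limit}\label{Sec5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Gamma$ and $\theta$ be as in Definition \ref{defr}, and write $\g^\theta$
for the subspace fixed by all $\theta_\gamma$. The following lemma is standard,
cf.\ \cite{BD}.

\begin{lem}\label{rigid}
If a meromorphic function with properties {\bf (i)} and {\bf (ii)} of Definition
\ref{defr} exists, then $\g^\theta=0$. If $\g^\theta=0$ and $\theta$ has finite
image, then there is exactly one such function, namely
\[
r_\theta(z)=\sum_{\chi\neq\one}\Phi^\Gamma_\chi(z)\,\Omega_\chi.
\]
Here $\Phi_\chi^\Gamma$ is the analogue of $\Phi_\chi$ for the lattice $\Gamma$,
and $\Omega_\chi$ is the component of $\Omega$ whose first leg has character
$\chi$.
\end{lem}

\begin{proof}
Pair the first leg of $r$ with a homogeneous $X\in\g^\theta$. The result is a
$\Gamma$-elliptic function with at most one simple pole per cell, with residue
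$\pm X$. So $X=0$. In the second statement $r_\theta$ clearly has the required
properties. The difference of two such functions is entire and bounded, hence a
constant in $\g^\theta\otimes\g=0$.
\end{proof}

We now prove the first part of Theorem \ref{classical}. We have
$\varphi_a(\hbar)=\hbar^{-1}+O(\hbar)$, and for $d=2$ also
$\xi_a(\hbar)=\varepsilon_a\hbar^{-1}+O(\hbar)$. The table therefore gives
\[
\sum_{a,b}c_{ab}\pi_a\otimes\pi_b
=\hbar^{-1}\Sigma-\delta_{d,1}\zeta(\omega_3)P_\one+O(\hbar).
\]
Hence $\mathcal R(z)=\Id+\hbar r(z)+O(\hbar^2)$ with
\[
r(z)=
\begin{cases}
\Sigma\bigl(\rho(z)-\rho(z-\omega_3)^{t_2}-\zeta(\omega_3)P_\one\bigr)
&\hbox{ if }d=1,\\
\Sigma\bigl(\rho(z)-\rho(z)^{t_2}\bigr)&\hbox{ if }d=2.
\end{cases}
\]
The terms of order $\hbar^2$ in the graded quantum Yang-Baxter equation show
that $r$ solves the graded classical one. As $V$ is faithful, it remains to
identify $r$ with the action of some $r_\theta$.

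\subsection{The orthosymplectic algebras}\label{limosp}
Let $d=2$. The form $B$ is even and supersymmetric, and $\g=\osp(V,B)$. Take
$\Gamma=\Lambda$ and $\theta_\lambda=\Ad(g_\lambda)$. It is well known that
$\Omega$ acts on $V\otimes V$ as $P_g-E$, see for instance \cite{AACFR}. Here
$E(x\otimes y)=B(x,y)w'$, and $w'$ is determined by
$(B\otimes\Id)(v\otimes w')=v$ for all $v\in V$. By the definition of $w$ we have
$w'=Pw=\Sigma w$. So $\Omega$ acts as $\Sigma(P-K)$, and $\Omega_\chi$ acts as
$\Sigma(P_\chi-P_\chi^{t_2})$. In particular $\Omega_\one=0$, which means that
$\g^\theta=0$. Now \eqref{rhochi} shows that $r=r_\theta$.

\subsection{The algebras of type $A$}\label{limgl}
Let $d=1$. The formula
\begin{equation}\label{beta}
\beta(E_{ab}):=-(-1)^{p(a)(p(a)+p(b))}E_{ba}
\end{equation}
defines an isometric automorphism of $\gl(V)$, a negative supertransposition. It
commutes with the $\Ad(g_\lambda)$, and its square is the parity automorphism
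$\Ad(g_{\lambda_3})$. So on $\Gamma=\Lambda+\Z\omega_3$ we can define $\theta$ by
$\theta_\lambda=\Ad(g_\lambda)$ and $\theta_{\omega_3}=\beta$. Since $\beta=-1$ on
$\mathcal C$, we have $\gl(V)^\theta=0$.

The Casimir tensor $\Omega=\sum_{a,b}\varepsilon_bE_{ab}\otimes E_{ba}$ of
$\gl(V)$ acts as $\Sigma P$. By the sign rule, $(\beta\otimes\Id)\Omega$ maps each
$w_a$ to $-\sum_b\varepsilon_bw_b$ and annihilates $V_a\otimes V_b$ for $a\neq b$.
So it acts as $-\Sigma K$. Thus $r$ and $r_\theta$ have the same poles and
residues, and they transform in the same way under $\Lambda$. Their difference is
therefore a constant with first leg in $\mathcal C$.

The component of $r$ with first leg in $\mathcal C$ is $f(z)\Sigma P_\one$, where
$f(z)=\zeta(z)-\zeta(z-\omega_3)-\zeta(\omega_3)$ is odd. That of $r_\theta$ is
$\Phi^\Gamma_{\chi_0}(z)\Omega_{\chi_0}$, where $\chi_0$ is the nontrivial
character of $\Gamma/\Lambda$. This is odd as well. Hence $r=r_\theta$, and
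$f=\Phi^\Gamma_{\chi_0}$.

Finally, $\gl(2|1)=\sll(2|1)\oplus\C\,\Id$ is an orthogonal and $\theta$-stable
decomposition. So in this case $r$ is the sum of an elliptic classical
$r$-matrix of $\sll(2|1)$ and $f(z)\Id$. The second term is removed by
multiplying $\mathcal R$ by $1-\hbar f(z)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}\label{App}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove the converse part of Theorem \ref{classical}. Let $\g$ be one of the
algebras \eqref{list} and let $r$ be an elliptic classical $r$-matrix with data
$(\Gamma,\theta)$. By Lemma \ref{rigid} we have $\g^\theta=0$. We show that,
after rescaling $\Gamma$ and conjugating $\theta$, the pair $(\Gamma,\theta)$ is
one of those in Section \ref{Sec5}. Then $r=r_\theta$ by the same lemma. We use
two known results.
\begin{enumerate}
\item[{\bf (A)}] \cite{BD} If two commuting automorphisms of a complex simple Lie
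algebra have no common nonzero fixed vector, then the algebra is $\sll_k$ and
both automorphisms are inner. In a suitable basis they are the conjugations by
$\diag(1,\eta,\ldots,\eta^{k-1})$ and by the cyclic shift, with $\eta$ a
primitive $k$th root of unity.
\item[{\bf (B)}] \cite{S} The group of even automorphisms of $\osp(m|2n)$ is
$(\textup{O}(m)\times\textup{Sp}(2n))/\{\pm1\}$, acting by conjugation.
\end{enumerate}

\subsection{The algebras $\osp(m|2n)$}
The Zariski closure of $\theta(\Gamma)$ is commutative, so by {\bf (B)} its Lie
algebra lies in $\g^\theta=0$. Hence the preimage $H$ of $\theta(\Gamma)$ in
$\textup{O}(m)\times\textup{Sp}(2n)$ is finite. It is generated by $-1$ and lifts
$h_1,h_2$ of the images of an oriented basis of $\Gamma$, and
$h_1h_2=\pm h_2h_1$. Let $V$ be the vector representation. As an $H$-module,
\[
\g\simeq{\textstyle\bigwedge^2}V_{\overline0}\oplus
(V_{\overline0}\otimes V_{\overline1})\oplus S^2V_{\overline1}.
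\]
Decompose $V_{\overline0}$ and $V_{\overline1}$ into irreducible $H$-modules. The
tensor product of any two different summands embeds in $\g$, so no two different
summands are dual to each other. But $V$ is self-dual. Hence the summands are
self-dual and pairwise nonisomorphic. They are therefore mutually orthogonal, and
the form is nondegenerate on each of them.

The summands of $V_{\overline1}\neq0$ are symplectic, so they have even
dimension. Thus $H$ is not abelian and $h_1h_2=-h_2h_1$. An irreducible
representation of an anticommuting pair of invertible operators is
two-dimensional, and it is determined by the scalars $h_1^2$ and $h_2^2$. It is
self-dual exactly when both scalars are $\pm1$. After rescaling $\Gamma$ to
$\Lambda$, these four representations are the $V_a$ of Section \ref{Sec2}, with
$h_j=g_{\lambda_j}$. By Schur's lemma the invariant form on $V_a$ is a multiple
of $B_a$. It follows that $V_{\overline1}=V_0$, and that $V_{\overline0}$ is the
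sum of one, two or three of $V_1,V_2,V_3$.

The label $a$ is determined by the character
$\lambda\mapsto g_\lambda^2|_{V_a}/g_\lambda^2|_{V_0}=\langle a,\lambda\rangle$,
which does not depend on the lifts. Changes of oriented basis of $\Gamma$ induce
all permutations of the labels $1,2,3$. So we may assume that $S$ is $\{0,1\}$,
$\{0,1,2\}$ or $A$. These are the cases of Subsection \ref{limosp}.

\subsection{The algebras $\sll(m|n)$ and $\gl(n|n)$}
Write $\g=\g_{-1}\oplus\g_{\overline0}\oplus\g_1$ for the block decomposition,
and define $\beta$ by \eqref{beta} in a homogeneous basis. We first show that
every isometric automorphism $\psi$ is of the form $\Ad(h)$ or $\Ad(h)\beta$,
with $h\in\textup{GL}(m)\times\textup{GL}(n)$.

Let $Z$ be the element of the centre of $\g_{\overline0}$ which acts as $\pm1$ on
$\g_{\pm1}$. For $\gl(n|n)$ we make it unique by requiring it to be isotropic.
Then $\psi(Z)=\pm Z$, and after composing with $\beta$ we may assume that
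$\psi(Z)=Z$. Being isometric, $\psi$ now fixes the centre of $\g_{\overline0}$.
It preserves $\sll_m$ and $\sll_n$, since the form has opposite signs on them. It
also preserves $\g_1\simeq\C^m\otimes(\C^n)^*$, so it is inner on $\sll_m$ and on
$\sll_n$. After composing with some $\Ad(h)$ it is trivial on $\g_{\overline0}$.
By Schur's lemma it then acts on $\g_{\pm1}$ by scalars $s^{\pm1}$, so it equals
$\Ad\diag(s\,\Id_m,\Id_n)$. This proves the claim.

Since $Z\notin\g^\theta$, the stabiliser of $Z$ has index two in $\Gamma$. Choose
a basis $(\gamma,\omega)$ of $\Gamma$ with $\theta_\gamma Z=Z$ and
$\theta_\omega Z=-Z$. If $m\geq3$ then $\theta_\omega$ is outer on $\sll_m$,
which contradicts {\bf (A)}. So $n\leq m\leq2$.

By {\bf (A)} we can choose a basis in each two-dimensional block such that
$\theta_\gamma=\Ad\diag(1,-1)$ and $\theta_\omega(X)=-X^T$ on the corresponding
$\sll_2$. Then $\theta_\omega=\Ad\diag(s\,\Id_m,\Id_n)\,\beta$ for some $s$, and
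conjugation by $\diag(s^{-1/2}\Id_m,\Id_n)$ turns this into $\beta$. Next,
$\theta_\gamma=\Ad(h)$ with $h$ diagonal. It commutes with $\beta$, so $h^2$ is a
scalar. We may therefore take $h$ with entries $\pm1$, and these are opposite
within each two-dimensional block. We are free to replace $h$ by $-h$, to reorder
the basis within a block and to replace $\gamma$ by $\gamma+2\omega$. Hence we
may assume that $h$ is
\[
\diag(1\,|\,{-1}),\qquad\diag(1,-1\,|\,{-1})\qquad\hbox{or}\qquad
\diag(1,-1\,|\,1,-1).
\]
Rescale $\Gamma$ so that $\gamma=\pm1$, with the sign chosen such that
$\Im\omega>0$, and put $\tau=2\omega-1$. Then $\omega=\omega_3$ and
$h=g_{\lambda_1}$. These are the cases of Subsection \ref{limgl}.

\subsection{The exceptional algebras}
The even parts of $F(4)$ and $G(3)$ contain an ideal $\mathfrak{so}_7$,
respectively $G_2$, which is stable under all automorphisms. By {\bf (A)} we get
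$\g^\theta\neq0$, a contradiction.

For $D(2,1;\alpha)$ the even part is $\sll_2^{\oplus3}$ and the odd part is
$\C^2\otimes\C^2\otimes\C^2$. The invariant form restricts to a multiple of the
Killing form on each copy of $\sll_2$. Two of these multiples coincide only if
$\alpha\in\{1,-2,-\frac12\}$, and then $\g\simeq\osp(4|2)$. For other $\alpha$,
isometric automorphisms preserve each copy. By Schur's lemma the two generators
of $\theta(\Gamma)$ act on the odd part as $X_1\otimes X_2\otimes X_3$ and
$Y_1\otimes Y_2\otimes Y_3$. By {\bf (A)} we have $X_jY_j=-Y_jX_j$ for
$j=1,2,3$. So the two generators anticommute on the odd part, which is
impossible. This completes the proof of Theorem \ref{classical}.

\end{document}
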